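\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\unvd}{unvd}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}

\title{Rooted Trees with Many Leaves Are Unavoidable in Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An oriented tree is unavoidable if it spans every tournament of the same order. Saks and S\'os began the study of unavoidable rooted trees, and the known results concern special shapes such as claws. We prove that there is an absolute constant $C$ such that every rooted tree with outdegrees at most $\Delta$ and at least $\Delta^C$ leaves is unavoidable, whatever its order and shape. The dependence on $\Delta$ is best possible up to the value of $C$. We also prove that every $n$-vertex tournament of diameter at most $n/\Delta^C$ contains all $n$-vertex rooted trees with outdegrees at most $\Delta$.
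\end{abstract}

\section{Introduction}\label{sec:intro}

For an oriented tree $A$, let $\unvd(A)$ be the least $N$ such that all tournaments of order $N$ contain $A$. The tree is \emph{unavoidable} if $\unvd(A)=|A|$, and \emph{avoidable} otherwise. A \emph{rooted tree} has all its arcs directed away from its root. Directed paths are unavoidable by R\'edei's theorem \cite{Redei}, and the problem of finding the other unavoidable rooted trees goes back to Saks and S\'os \cite{SaksSos}.

Most work on this problem concerns claws, in which only the root may have several children. Following Lu \cite{Lu1993} and Lu, Wang and Wong \cite{LuWangWong}, Ai and Lan \cite{AiLan} showed that $n$-vertex claws with at most $2n/5$ branches are unavoidable, and that $2/5$ cannot be raised above $10/21$. Particular unavoidable rooted trees of depths $3$ and $2$ were constructed in \cite{SaksSos} and \cite{Lu1996}. Mycroft and Naia \cite{MycroftNaia} found a sufficient condition which holds for almost all oriented trees, but it requires linearly many vertices of indegree zero and so excludes rooted trees. For a general $n$-vertex rooted tree with $\ell$ leaves, the known bounds need spare vertices. They are $2n-2$, due to Havet and Thomass\'e \cite{HavetThomasse}, and $n+\ell-1$, due to Dross and Havet \cite{DrossHavet}. For maximum degree $o(n)$, Benford and Montgomery \cite{BenfordMontgomery} obtained $(1+o(1))n$, extending \cite{KMO,MycroftNaia}.

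We give a condition for unavoidability which applies to rooted trees of every shape. Throughout, $\Delta\ge2$ is an integer, and a \emph{$\Delta$-tree} is a rooted tree with outdegrees at most $\Delta$. Let $A_a$ be the subtree formed by a vertex $a$ and its descendants. We call $a$ a \emph{tail vertex} if $A_a$ is a directed path, and write $t(A)$ for the number of tail vertices. Every leaf, that is, every vertex without children, is a tail vertex.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that every $n$-vertex $\Delta$-tree $A$ satisfies
\[
\unvd(A)\le n+\max\{0,\Delta^C-t(A)\}.
\]
In particular, every $\Delta$-tree with at least $\Delta^C$ leaves is unavoidable.
\end{theorem}

\begin{theorem}\label{thm:diameter}
There is an absolute constant $C$ such that every $n$-vertex tournament of diameter at most $n/\Delta^C$ contains every $n$-vertex $\Delta$-tree.
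\end{theorem}

Theorem~\ref{thm:diameter} applies, for example, to all $2\Delta^C$-strong tournaments. Ara\'ujo, Santos and Stein \cite{ASS} embed all spanning oriented trees of bounded degree when the minimum semidegree is at least $(3/8+o(1))n$; the tournaments in Theorem~\ref{thm:diameter} may have minimum semidegree $1$.

A random labelled tree typically has linearly many leaves and maximum degree $O(\log n)$ \cite{Moon}. Thus Theorem~\ref{thm:main} has the following consequences.

\begin{corollary}\label{cor:main}
For each $\Delta$, all avoidable $\Delta$-trees are subdivisions of finitely many rooted trees. Every $\Delta$-tree of order at least $2\Delta^C$ with no vertex of outdegree $1$ is unavoidable. Almost all labelled rooted trees are unavoidable.
\end{corollary}

A \emph{trunk} of a rooted tree is a subtree containing its root. Both theorems rest on the following statement.

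\begin{theorem}\label{thm:structural}
There are integers $K_0\le K_1\le\Delta^{O(1)}$, depending only on $\Delta$, such that the following hold for every tournament $T$ and every $\Delta$-tree $A$.
\begin{enumerate}
\item[(a)] If $|T|\ge|A|+K_0$, then $T$ contains $A$.
\item[(b)] If $|A|\ge|T|+K_1$, then some trunk of $A$ spans $T$.
\end{enumerate}
\end{theorem}

To prove it, we walk down the tree two vertices at a time and embed the side branches as we pass them. The current vertex always reaches every unused vertex in two steps, so no vertex is ever lost. It then remains to remove the additive error. If the tree has no long bare path, Section~\ref{sec:dense} arranges leaves so that they can be shifted to cover the last unused vertices. If it has one, Section~\ref{sec:sparse} cuts the tree there. Each vertex left over by the lower part is then either picked up by the upper part, or is beaten by all of it and can receive a leaf. Section~\ref{sec:threshold} shows that $(1-o(1))\Delta\log_2\Delta$ leaves do not suffice.

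\section{Preliminaries}\label{sec:prelim}

Paths are directed, and logarithms are to base $2$. We say that $x$ \emph{beats} $y$ if $x\to y$, and write $R+x$ and $R-x$ for $R\cup\{x\}$ and $R\setminus\{x\}$. A \emph{king} reaches every vertex by a path of length at most $2$. A set is \emph{dominating} if every vertex outside it is beaten by one of its members, and \emph{absorbing} if every vertex outside it beats one of its members. It is \emph{strong} if it induces a strongly connected tournament. In a rooted tree, a path is \emph{bare} if each of its vertices has exactly one child. The \emph{side branches} of a path are the subtrees $A_a$ with $a$ off the path and the parent of $a$ on it.

We use the following standard facts, and their versions with all arcs reversed. A tournament has at most $2d+1$ vertices of outdegree at most $d$. A strong tournament on at least three vertices has a Hamilton cycle \cite{Camion}, so any vertex which reaches all others starts a Hamilton path. A vertex which is beaten by the first vertex of a path and beats a later one can be inserted into the path without changing its ends. The next lemma follows from \cite{HavetThomasse}, since a forest of rooted trees is a spanning subgraph of a rooted tree.

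\begin{lemma}\label{lem:HT}
Every tournament on $2m$ vertices contains every $m$-vertex forest of rooted trees.
\end{lemma}

We also need a property of the median orders used in \cite{HavetThomasse}.

\begin{lemma}\label{lem:pivot}
For $0\le k<|T|$ there is a partition $V(T)=V_1\cup\{w\}\cup V_2$ with $|V_2|=k$ such that $w$ is a king of $T[V_2+w]$ and every vertex of $V_1$ reaches $w$ in at most two steps in $T[V_1+w]$.
\end{lemma}

\begin{proof}
Take an ordering with the maximum number of forward arcs, and let $w$ be followed by exactly $k$ vertices. In every interval, the first vertex beats at least half of the others and the last is beaten by at least half of the others. Hence the first reaches the last in at most two steps inside the interval.
\end{proof}

A \emph{crown} of $T$ is a pair $(z,S)$ such that $S\subseteq N^+(z)$ and $S+z$ is dominating. Its \emph{top} is $z$. It remains a crown of every subtournament containing $S+z$. We find crowns by the classical greedy construction of transitive dominating sets.

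\begin{lemma}\label{lem:crown}
Let $|T|=n$, and let $Q_1,\ldots,Q_k$, where $k\ge0$, be subsets of the out-neighbourhood of one vertex. Then $T$ has a crown $(z,S)$ with $|S|\le k+(k+1)\log n$ such that $z$ and all vertices of $S\setminus\bigcup_iQ_i$ beat at least half of each $Q_i$.
\end{lemma}

\begin{proof}
If $v$ beats fewer than half of $Q_i$, then more than half of $Q_i$ beats or equals $v$. Greedy selection therefore gives $S_0\subseteq\bigcup_iQ_i$, of size at most $k(1+\log n)$, such that every such $v$ lies in $S_0$ or is beaten by a member of $S_0$. The set $U_1$ of vertices beating all of $S_0$ is nonempty, and its members beat at least half of each $Q_i$. While $U_j\ne\varnothing$, let $d_j$ have maximum outdegree in $T[U_j]$ and put $U_{j+1}=U_j\cap N^-(d_j)$. The process ends at some $d_m$ with $m\le1+\log n$. Take $z=d_m$ and $S=S_0\cup\{d_1,\ldots,d_{m-1}\}$.
\end{proof}

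\begin{lemma}\label{lem:strong}
Every $n$-vertex tournament has a strong dominating set and a strong absorbing set, each of size at most $2\log(2n)$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:crown} gives a dominating set of size at most $\log(2n)$. Replace each member $v$ by a vertex $v'$ such that $N^+(v')+v'$ contains $N^+(v)+v$ and is maximal under inclusion. Then $v'$ is a king, since a vertex not reached in two steps would contradict maximality. Join these kings cyclically by paths of length at most $2$. Reversing all arcs gives the absorbing set.
\end{proof}

\begin{lemma}\label{lem:double}
Let $S\subseteq N^+(x)$, and let $z,z'$ be distinct vertices, each beaten by a member of $S+x$. Then there is $y\in S\cup\{z,z'\}$ such that either $x\to y\to z$, or $x\to y\to z'$ and one of $y=z$ and $z'\to z$ holds.
\end{lemma}

\begin{proof}
We may assume that no member of $S$ beats $z$, so $x\to z$. If $z\to z'$, take $y=z$. Otherwise $z'\to z$. Take $y=z'$ if $x\to z'$, and a member of $S$ beating $z'$ if not.
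\end{proof}

Suppose that $z$ and $z'$ are the tops of crowns of $T[R]$ and $T[R-z]$, respectively. Then the path in Lemma~\ref{lem:double} ends at the top of one of these two crowns, and this crown is a crown of $T[R-y]$. We call the path a \emph{double step}.

\begin{lemma}\label{lem:twosets}
If $U_1,U_2\subseteq V(T)$ both have size at least $m\ge100$, then at least $m/30$ vertices of $U_1\cup U_2$ beat at least $1/30$ of each of $U_1$ and $U_2$.
\end{lemma}

\begin{proof}
Choose disjoint $X_i\subseteq U_i$ with $|X_i|\ge|U_i|/3$. We may assume that at least half of the arcs between them leave $X_1$. Then at least a third of the vertices of $X_1$ beat at least a quarter of $X_2$. At most $|X_1|/5+1$ of these beat less than a tenth of $X_1$, and at least $|X_1|/10$ remain.
\end{proof}

\section{A spanning trunk}\label{sec:trunk}

We first treat trees which are much larger than the tournament. If $z$ has maximum outdegree and $v\to z$, then comparing outdegrees gives
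\begin{equation}\label{eq:paths}
|N^+(z)\cap N^-(v)|\ge1+|N^+(v)\cap N^-(z)|.
\end{equation}
Call $z$ a \emph{balanced king} if each $v\in N^-(z)$ can be assigned an inneighbour in $N^+(z)$, with no vertex used more than twice. By (\ref{eq:paths}) and Hall's theorem, a vertex of maximum outdegree is a balanced king. This is the capacity-two assignment used by Ai and Lan \cite{AiLan}.

\begin{lemma}\label{lem:moves}
Let $x_0$ be a king of $T$, let $k\in\{2,3\}$, and let $|T|>k$. There is a path $x_0\cdots x_k$ such that $x_k$ is a balanced king of $T-\{x_0,\ldots,x_{k-1}\}$.
\end{lemma}

\begin{proof}
Let $R=V(T)-x_0$, and let $z$ and $z'$ have maximum outdegree in $T[R]$ and $T[R-z]$. A balanced king remains one when we delete an inneighbour or add an outneighbour. Thus Lemma~\ref{lem:double}, with $S=N^+(x_0)$, settles the case $k=2$.

Let $k=3$. If an outneighbour of $x_0$ is a king of $T[R]$, move to it and apply the first case. Otherwise $z\to x_0$, and no outneighbour of $x_0$ beats all the others. Hence there is a path $x_0\to a\to b\to z$. Let $D$ be the outdegree of $z$ in $T[R]$. In $T[R\setminus\{a,b\}]$ it is at least $D-1$, and any vertex which still has outdegree $D$ is beaten by $b$. So $b$ beats a vertex of maximum outdegree in this tournament.
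\end{proof}

\begin{lemma}\label{lem:top}
Let $x$ be a king of an $m$-vertex tournament $T$, and let $A$ be a $\Delta$-tree with $|A|\ge4\Delta^5m^3$. Then some trunk of $A$ spans $T$ with its root at $x$.
\end{lemma}

\begin{proof}
If $A$ has a vertex of depth $m-1$, use a Hamilton path from $x$. Assume it has none; then $m\ge5$. Choose $u$ of depth $3$ with $|A_u|\ge|A|/(2\Delta^3)$, and let $I$ be the set of $a\in A_u$ for which $A_a$ has height exactly $2$. Every vertex of $A_u$ lies at most two levels below a path from $u$ to $I$. Hence $|A_u|\le2\Delta^2m|I|$ and $|I|\ge m^2$.

Let $e(a)$ be the largest size of a subset of $I\cap A_a$ whose paths from $a$ branch only at even distance from $a$, and define $o(a)$ similarly for odd distance. For a proper ancestor $a$ of a member of $I$, we have $e(a)=\sum_co(c)$ and $o(a)=\max_ce(c)$, where $c$ runs over the children of $a$. By induction, $e(a)o(a)\ge|I\cap A_a|$. Thus $A$ has a trunk $B$ with at least $m$ leaves, all in $I$, which branches only at depths of one parity. Use Lemma~\ref{lem:moves} to embed $B$ down to its unique vertex of depth $2$ or $3$ having this parity.

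It remains to prove the following. Let $b$ be a non-leaf of $B$ of this parity, with $q$ leaves of $B$ below it, and let $z$ be a balanced king of a tournament of order at most $q+3$. Then a trunk of $A_b$ spans this tournament with its root at $z$.

Let the children $c_i$ of $b$ in $B$ have $q_i$ leaves of $B$ in their subtrees. The assignment at $z$ partitions the other vertices into stars of order at most $3$, centred in $N^+(z)$. Put the stars greedily into bins of capacities $q_i+2$. If a star of order $j$ fitted nowhere, then bin $i$ would contain at least $q_i+3-j$ vertices for every $i$, giving at least $q+3$ vertices other than $z$. So all stars fit, and $z$ is a king of each bin together with $z$. A bin with at most three vertices is covered by a Hamilton path from $z$, since $A_{c_i}$ has height at least $2$. For a larger bin we have $q_i\ge2$, so $c_i$ has exactly one child in $B$, and this child is not a leaf of $B$. Apply Lemma~\ref{lem:moves} with $k=2$, and then induction on the height of $B_b$.
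\end{proof}

Fix $K_0=\Delta^{C_0}$, where $C_0$ is a sufficiently large absolute integer. Thus $N\ge K_0$ implies that $N$ is large and $\Delta\le N^{0.001}$.

Let $R$ be a set of $N$ vertices of $T$. A vertex $b$ is \emph{$(d,e)$-broad} for $R$ if, for all but at most $e$ vertices $v\in R$, there are at least $d$ \emph{midpoints} $c\in R$ with $b\to c\to v$. A vertex is \emph{$(d,e)$-wide} for $R$ if it beats at least $d$ vertices of $R$ which are $(d,e)$-broad for $R$. We write \emph{wide} for $(N^{0.9},N^{0.98})$-wide, and \emph{very wide} for $(N^{0.95},N^{0.97})$-wide. Finally, a vertex $x\notin R$ \emph{leads} $R$ if $T[R+x]$ has a crown $(x,S)$ in which all members of $S$ are wide for $R$.

\begin{lemma}\label{lem:wide}
Let $|R|=N\ge K_0$ and $s=\ceil{N^{0.96}}$. There are sets $B,Y\subseteq R$ with the following properties, all relative to $R$.
\begin{enumerate}
\item[(a)] Every member of $B$ is $(d,s+4d)$-broad for every positive integer $d$.
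\item[(b)] Every member of $Y$ is very wide and beats at least $s/20$ very wide members of $B$.
\item[(c)] If $|X|\le N^{1/2}$, then $T[R\setminus X]$ has a crown $(z,S)$ with $S+z\subseteq Y$ and $|S|\le3\log N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B=\{b_1,\ldots,b_s\}$, where $b_i$ has maximum outdegree in $T[R\setminus\{b_1,\ldots,b_{i-1}\}]$. In this tournament, at most $2d$ inneighbours of $b_i$ have fewer than $d$ midpoints, by (\ref{eq:paths}). At most $2d$ outneighbours have fewer than $d$ inneighbours in $N^+(b_i)$. This proves (a).

Let $Y$ consist of the vertices of $R$ beating at least $s/10$ members of $B$. By (a), a vertex beating at least $s/100$ members of $B$ is very wide. All but at most $s/50+1$ members of $B$ do so, and (b) follows. Since $|B\setminus Y|\le s/5+1$, some vertex of $(B\cap Y)\setminus X$ beats a subset $Q_1$ of this set with $|Q_1|\ge s/3$. Lemma~\ref{lem:crown} now gives (c).
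\end{proof}

The next lemma embeds the side branches while preserving a leading vertex.

\begin{lemma}\label{lem:side}
Let $|R|=N\ge K_0$. There is $W\subseteq R$ with $|W|\le6N^{0.98}$ such that the following holds. Suppose that
\begin{enumerate}
\item[(i)] $x\in X\subseteq R$ and $|X\cap W|\le N^{1/2}$;
\item[(ii)] $(x,S)$ is a crown of $T[(R\setminus X)+x]$, where $|S|\le3\log N$ and all members of $S$ are very wide for $R$;
\item[(iii)] $F$ is a forest of at most $N^{1/2}$ $\Delta$-trees, and each root is assigned an \emph{anchor} in $X$ which is wide for $R$;
\item[(iv)] for some $\sigma\ge0$, we have $\unvd(F_a)\le|F_a|+\sigma$ for all $a\in F$, and $|X|+|F|\le N-N^{0.99}-\sigma$.
\end{enumerate}
Then $F$ has a copy in $T[R\setminus X]$ such that each root is beaten by its anchor and $x$ leads the set of remaining vertices of $R\setminus X$.
\end{lemma}

\begin{proof}
Form disjoint sets $W_0,W_1,W_2$ by independently putting each vertex of $R$ into $W_i$ with probability $N^{-0.02}$, and let $W$ be their union. Consider the sets of midpoints of pairs of vertices of $R$, and the sets of broad outneighbours, for either choice of parameters, of vertices of $R$. There are $O(N^2)$ such sets. By Chernoff's inequality we may assume that $|W_i|\le2N^{0.98}$, and that each such set of size $d\ge N^{0.9}$ meets each $W_i$ in at least $\frac23dN^{-0.02}$ vertices. At least $\frac12dN^{-0.02}$ of these lie outside $X\cup S$. We shall not use any vertex of $W_0\cup X\cup S$.

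Call $a\in F$ \emph{big} if $|F_a|>N^{0.8}$. Form the \emph{core} by starting with the roots and repeatedly adding any child of a core vertex which has at least two big children. At most $N^{0.2}$ vertices have two big children, so the core has at most $2N^{1/2}$ vertices. By Lemma~\ref{lem:HT}, we can embed its components disjointly in $W_1$, each among the $(N^{0.9},N^{0.98})$-broad outneighbours of its anchor.

Now consider in turn the at most $N^{0.6}$ vertices $a$ outside the core whose parent is in the core. We embed $a$ in $W_2$ and the rest of $F_a$ outside $W$. Let $b$ be the image of the parent, and let $U$ be the set of unused vertices of $R\setminus(W\cup X\cup S)$. By (iv), $|U|\ge|F_a|+\sigma+3N^{0.98}$. Choose distinct $z_1,\ldots,z_k\in U$, where $k=\ceil{2N^{0.98}}$. If $a$ has a big child $a'$, necessarily unique, choose them so that $z_i$ is the root of a copy of $F_{a'}$ in $U\setminus\{z_1,\ldots,z_{i-1}\}$.

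For at least $N^{0.98}$ values of $i$, the pair $(b,z_i)$ has at least $N^{0.88}/4$ available midpoints in $W_2$. Hence some available $c\in W_2\cap N^+(b)$ beats at least $N^{0.88}/8\ge2\Delta N^{0.8}+1$ of the $z_i$. Embed $a$ at $c$. For $F_{a'}$, use the copy rooted at the last $z_i$ beaten by $c$. This copy avoids all other $z_j$ beaten by $c$, and Lemma~\ref{lem:HT} embeds the subtrees of the other children among them.

Let $R'$ be the set of remaining vertices. It contains $S\cup(W_0\setminus X)$, so all members of $S$ are $(N^{0.93}/2,N^{0.97})$-wide for $R'$. Since $N^{0.99}\le|R'|\le N$, they are wide for $R'$.
\end{proof}

Put $M=4\Delta^5(K_0^2+1)^3$ and $K_1=M^2$. We prove a rooted form of Theorem~\ref{thm:structural}. It implies the theorem, since a new vertex beating all of $T$ leads $V(T)$, with $S=\varnothing$.

\begin{proposition}\label{prop:rooted}
Let $x$ lead a nonempty set $R$, and let $A$ be a $\Delta$-tree.
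\begin{enumerate}
\item[(a)] If $|R|\ge|A|+K_0$, then $T[R]$ contains $A$ with its root in $N^+(x)$.
\item[(b)] If $|A|\ge|R|+K_1$, then some trunk of $A$ spans $T[R]$ with its root in $N^+(x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $N=|R|$; we may assume that $|A|\ge2$. Let $a_1$ be the root, and let $a_{i+1}$ be a child of $a_i$ with largest subtree, when $a_i$ has a child. If $|A|\ge2\Delta+2$, then $|A_{a_3}|\ge|A|/(2\Delta^2)$. When $N\ge K_0$, take a double step $x\to y\to z$ using crowns from Lemma~\ref{lem:wide}(c), and embed $a_1,a_2$ at $y,z$. Both are wide for $R$, so Lemma~\ref{lem:side} applies with $X=\{y,z\}$ and the crown at $z$.

(a) Use induction on $|A|$. If $|A|\le N/3$, apply Lemma~\ref{lem:side} with $F=A-\{a_1,a_2\}$ and $\sigma=|A|$, as Lemma~\ref{lem:HT} permits. Otherwise $|A_{a_3}|\ge N^{0.99}$. Apply it with $F=A-\{a_1,a_2\}-A_{a_3}$ and $\sigma=K_0$, as the induction hypothesis permits. Then $z$ leads a set of at least $|A_{a_3}|+K_0$ vertices, and induction embeds $A_{a_3}$.

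(b) Let $\phi(N)=M\min\{\sqrt N,M\}\le K_1$. We prove the conclusion under the weaker assumption $|A|\ge N+\phi(N)$, by induction on $N$. If $N\le K_0^2$, add a parent to the root of $A$ and apply Lemma~\ref{lem:top} to $T[R+x]$. Otherwise let $N'=\ceil{N^{0.99}}+K_0\le N/(16\Delta^4)$ and $F=A-\{a_1,a_2\}-A_{a_3}$. By (a), we may use Lemma~\ref{lem:side} with $\sigma=K_0$.

If $|F|+2\le N-N'$, embed $F$. The tree and the tournament have lost equally many vertices and $\phi$ is nondecreasing, so induction applies to $A_{a_3}$. Otherwise delete leaves of $F$ one at a time until $|F|+2=N-N'$, and embed the resulting forest. Exactly $N'$ vertices remain, and induction applies because
\[
N'+\phi(N')\le\frac{N+M\sqrt N}{4\Delta^2}\le\frac{\max\{N,M\sqrt N\}}{2\Delta^2}\le\frac{|A|}{2\Delta^2}\le|A_{a_3}|.\qedhere
\]
\end{proof}

\section{Trees without long bare paths}\label{sec:dense}

Let $L(n)=\ceil{15K_1\log^2(2n)}$.

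\begin{proposition}\label{prop:dense}
There is an absolute integer $C_1\ge C_0$ such that every $\Delta$-tree on $n\ge\Delta^{C_1}$ vertices with no bare path on $5L(n)$ vertices is unavoidable.
\end{proposition}

The proof uses a form of absorption. Suppose that part of a tree has been embedded, and that we have \emph{omitted} a leaf whose parent is at $p_0$. A \emph{chain} to an unused vertex $v$ consists of embedded leaves at distinct vertices $l_1,\ldots,l_j$, with parents at $p_1,\ldots,p_j$, such that
\[
p_0\to l_1,\quad p_1\to l_2,\quad\ldots,\quad p_{j-1}\to l_j,\quad p_j\to v.
\]
Shifting the leaves along a chain embeds the omitted leaf and covers $v$. A \emph{switch} for a set $Z$ is an omitted leaf together with a set of embedded leaves which provides a chain to every vertex of $Z$. Given $k$ disjoint switches for $Z$, we can embed the omitted leaves so as to cover any $k$ unused vertices of $Z$.

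\begin{proof}[Proof of Proposition~\ref{prop:dense}]
Let $A$ be the tree and let $|T|=n$. Call a quantity \emph{small} if it is at most $(\Delta\log n)^c$ for an absolute constant $c$ independent of $C_1$. We choose $C_1$ so that $n$ is large and all small quantities below are at most $n^{0.001}$.

Call $a$ \emph{heavy} if $|A_a|>n^{0.995}$. The heavy vertices form a trunk with at most $n^{0.005}$ leaves. A \emph{piece} is a subtree $A_a$ of height at least $3$ such that $a$ is not heavy but its parent is. Let $D=\ceil{n^{0.01}}$. We claim that some heavy vertex $u$ of depth between $1$ and $D$ satisfies one of the following.
\begin{enumerate}
\item[(I)] At least $n^{0.001}$ pieces outside $A_u$ have their roots at depth at most $D$.
\item[(II)] On the path from the root to $u$, the $\floor{n^{0.004}}$ vertices preceding $u$ have only side branches of height at most $2$.
\end{enumerate}
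Suppose that a heavy vertex has depth $D$ and fails (I). Then at most $2n^{0.005}$ of its proper ancestors have a side branch of height at least $3$, so some vertex on its path from the root satisfies (II). If no heavy vertex has depth $D$, there are at most $Dn^{0.005}$ heavy vertices. Choose one, $u$, with no heavy child. Since $|A_u|\le1+\Delta n^{0.995}$ and a subtree of height at most $2$ has at most $2\Delta^2$ vertices, the pieces outside $A_u$ contain at least $n/2$ vertices. This gives (I).

In each case we choose a set $R$ omitting only a small number of vertices of $T$, and take $B,Y,W$ from Lemmas~\ref{lem:wide} and \ref{lem:side}. Any path on at most $D$ vertices can be embedded in $Y$ so that its last vertex is the top of a crown as in Lemma~\ref{lem:wide}(c), dominating all unused vertices of $R$. Indeed, according to parity, start at the top of such a crown or at an auxiliary vertex beating all of $R$, and take double steps. We call this a \emph{standard} embedding.

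\medskip
\noindent\emph{Case (I).}
Let $V^-$ be the set of vertices of indegree at least $n/4$, so $|V^-|\ge n/2-1$. Even after a small set is deleted from $V^-$, every vertex of $V(T)\setminus V^-$ beats at least $n/5$ of its remaining vertices. Greedy selection and Lemma~\ref{lem:strong} therefore give an absorbing set of the remaining tournament which lies in $V^-$ and has size $O(\log n)$. Removing such a set $2K_1$ times, we obtain a small set $Z\subseteq V^-$ such that every vertex outside $Z$ beats at least $2K_1$ vertices of $Z$. Put $R=V(T)\setminus Z$ and $k=|Z|-K_1$.

Take a standard embedding of the path from the root to the parent of $u$, ending with a crown $(x,S)$. Until further notice we use only vertices of $R\setminus S$. Choose $k(2|Z|+1)$ of the pieces in (I). Their roots and their ancestors off the path form a forest of order at most $n^{0.02}$. By Lemmas~\ref{lem:HT} and \ref{lem:wide}(b), we can extend the embedding to this forest using very wide members of $B$.

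Given a set $U$ of at least $n/120$ vertices, we can \emph{place} a chosen piece in $U$ as follows. Let its root be at $b\in B$, and let $a$ be a child of this root such that $A_a$ has height at least $2$. Only $o(n)$ vertices are used during all placements. Hence Lemma~\ref{lem:wide}(a), with $d=\ceil{n/10^4}$, gives at least $n/200$ available vertices $v\in U\setminus W$ such that $(b,v)$ has at least $d/2$ available midpoints. Some available $c\in N^+(b)$ beats at least $d/400$ of them. Embed $a$ at $c$, and its descendants among these vertices by Lemma~\ref{lem:HT}. In particular, some leaf and its parent are embedded in $U$.

We build $k$ disjoint switches for $Z$. For each, place a piece among the vertices of outdegree at least $n/4$, obtaining a parent $p_0$, and omit its leaf. For each $v\in Z$, Lemma~\ref{lem:twosets} gives at least $n/120$ vertices which beat at least $n/120$ vertices of each of $N^+(p_0)$ and $N^-(v)$. Place a piece among them, obtaining a parent $p_1$, and move its leaf to an available vertex $l_1\notin W$ in $N^+(p_0)\cap N^+(p_1)$. Place another piece in $N^+(p_1)\cap N^-(v)$, obtaining $p_2$ and $l_2$. This is a chain to $v$.

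Let $X$ be the set of used vertices, and let $F$ be the forest of unembedded vertices outside $A_u$ other than the omitted leaves. Both $|X\cap W|$ and the number of components of $F$ are at most $n^{0.03}$, and the parents of the roots of $F$ are at wide vertices. Lemma~\ref{lem:side}, with $\sigma=K_0$, embeds $F$ so that $x$ leads the remaining $|A_u|-K_1$ vertices of $R$. By Proposition~\ref{prop:rooted}(b), a trunk of $A_u$ spans them. The other $K_1$ vertices of $A_u$ form trees whose parents each beat at least $2K_1$ vertices of $Z$. Embed these trees one at a time in $Z$, using Lemma~\ref{lem:HT}. The switches cover the last $k$ vertices.

\medskip
\noindent\emph{Case (II).}
We show that for small $g$ there is a small $r(g)$ with the following property. The tree can be embedded provided that the path in (II) has a subpath $P$ on $r(g)$ vertices, among any $g$ consecutive vertices of which is one which has a side branch and whose depth has a fixed parity. This suffices. If some subpath on $r(5L(n))$ vertices has no side branch at even depth, take it with $g=5L(n)$ and odd parity. Otherwise take $g=r(5L(n))$ and even parity.

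Trim at most three vertices from the ends of $P$ so that its last vertex and the parent of its first vertex have the fixed parity. Replace $u$ by the heavy vertex following $P$. With $R=V(T)$, take a standard embedding of the path preceding $P$.

We embed $P$ in rounds. Each round embeds two vertices of $P$ and their side branches, and so uses at most $5\Delta^3$ vertices. Put $d_0=\ceil{20\Delta^3\log n}$ and $d_1=10^4gd_0$. An unused vertex is \emph{low} if it has fewer than $d_0$ unused outneighbours. A low vertex stays low until it is used, and there are at most $2d_0$ low vertices at any time. Let $H$ be the set of unused vertices which are not low at the start of the current round.

In a round, we take a double step using crowns of $T[H]$ and $T[H-z]$ from Lemma~\ref{lem:crown}, with $k\le3$. This is possible because the previous crown dominates $H$. We then embed the side branches by Lemma~\ref{lem:HT}, avoiding the at most $5\log n$ vertices of the new crown. There is room for them, since the two new path vertices were not low at the start of this round or the previous one. A round is \emph{active} if its second vertex has a side branch. At most $gd_0$ vertices are used between the starts of consecutive active rounds.

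\smallskip
\noindent\emph{Claim.} At the start of an active round, let $U_1,U_2\subseteq H$ with $|U_2|\ge d_1$. Suppose that either $|U_1|\ge d_1$, or $U_1=\{v\}$ and $U_2\subseteq N^-(v)$. Then the round can be performed so that some leaf is embedded in $U_2$ and its parent is embedded at a vertex of $H$ beating at least $1/100$ of $U_1$.

\smallskip
Lemma~\ref{lem:twosets} gives a set $G\subseteq H$ of at least $d_1/30$ vertices, each beating at least $1/30$ of both $U_1$ and $U_2$; if $U_1=\{v\}$, apply it to $U_2$ and $U_2$. Apply Lemma~\ref{lem:crown} to the out-neighbourhoods in $U_1,U_2,G$ of a vertex of maximum outdegree in $T[G]$. The top $z$ of the resulting crown of $T[H]$ beats at least $1/100$ of each of $U_1,U_2,G$. Repeating this with $z$ deleted from all sets gives a crown of $T[H-z]$ with the same property; note that $z\ne v$ if $U_1=\{v\}$. Take the double step. If its second vertex is the parent of a leaf, embed this leaf in $U_2$. Otherwise embed one of its side branches, except for one leaf, among its outneighbours in $G$, and then embed that leaf in $U_2$. Since $|G|/100\ge3d_0$, there is room for this, and the claim follows.

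We build $K_0$ disjoint switches in succession, each for all vertices which remain unused. For one switch, first apply the claim with $U_1=U_2=H$, but omit the leaf. Its parent $p_0$ beats at least $n/200$ vertices of $H$ throughout the rounds. Write $H_0=N^+(p_0)\cap H$, and let $U$ be the set of unused vertices to which this switch has no chain yet. While $|U|\ge2d_1$, apply the claim with $U_1=U\cap H$ and $U_2=H_0$. Each application gives chains to at least $1/200$ of $U$, so after $O(\log n)$ applications $|U|<2d_1$. We treat the remaining $v\in U$ one at a time, each starting at an active round and stopping if $v$ is used.

Suppose first that $v$ has fewer than $10^3d_1$ unused inneighbours, so it cannot become low. In each round choose crowns whose tops beat or equal $v$. Lemma~\ref{lem:crown} with $Q_1=\{v\}$ gives such a crown unless $v$ beats all other vertices of the relevant set, in which case we take $(v,\varnothing)$. If the first crown is $(v,\varnothing)$, the second may be arbitrary, as the double step then uses $v$. Each round uses $v$ or one of its inneighbours, so $v$ is used within $10^3d_1$ rounds.

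Otherwise apply the claim with $U_1=N^-(v)\cap H$ and $U_2=H_0$, obtaining $p_1$ and $l_1$. At the next active round, $N^+(p_1)\cap N^-(v)\cap H$ still has at least $d_1$ vertices. If $v\in H$, apply the claim with this set as $U_2$ and with $U_1=\{v\}$, which completes a chain to $v$. If $v$ is low, apply the claim $d_0$ times with $U_1=U_2=H_0$. Then $v$ cannot beat all $d_0$ new parents, and one which beats $v$ gives a chain.

The number of rounds needed is small, and this determines $r(g)$. Perform any further rounds arbitrarily, except the last. In the last round use crowns from Lemma~\ref{lem:wide}(c) for the set of all unused vertices. Their tops lie in $Y$, hence in $H$, so the double step is possible. Let it end at $x$. Lemma~\ref{lem:side}, with $\sigma=K_0$, now embeds the side branches preceding $P$ so that $x$ leads the remaining $|A_u|+K_0$ vertices. Proposition~\ref{prop:rooted}(a) embeds $A_u$, and the switches cover the last $K_0$ vertices.
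\end{proof}

\section{Trees with a long bare path}\label{sec:sparse}

\begin{lemma}\label{lem:pendant}
If an $n$-vertex $\Delta$-tree $A$ has a tail vertex $a$ with $|A_a|\ge L(n)$, then $A$ is unavoidable.
\end{lemma}

\begin{proof}
Let $|T|=n$, $\lambda=\log(2n)$ and $k=3K_1+\ceil{3\lambda}$. For $1\le i\le k$, let $S_i$ be a strong absorbing set of $T-(S_1\cup\cdots\cup S_{i-1})$ of size at most $2\lambda$. Their union $Z$ satisfies $k\le|Z|\le2\lambda k<L(n)$. Delete the last $|Z|-K_1$ vertices of the path $A_a$. By Theorem~\ref{thm:structural}(b), a trunk of the resulting tree spans $T-Z$.

The unembedded vertices of $A$ on the path from the root to the end of $A_a$ form a path $P$ with at least $|Z|-K_1$ vertices. The other unembedded vertices, at most $K_1$ in number, form trees whose parents are embedded or are among the first $K_1$ vertices of $P$. Embed the beginning of $P$ along Hamilton paths of $S_k,\ldots,S_{k-K_1+1}$, entering each set at an outneighbour of the preceding vertex. Let $x$ be the last vertex reached, and let $Z'=S_1\cup\cdots\cup S_{k-K_1}$.

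Let $Q$ consist of the vertices of a crown of $T[Z']$ and the set $S_i$ containing its top, so that $|Q|\le3\lambda$. Every vertex outside $Z'$ beats at least $k-K_1-3\lambda\ge2K_1$ vertices of $Z'\setminus Q$. Hence Lemma~\ref{lem:HT} embeds the other trees in $Z'\setminus Q$. Through $Q$, the vertex $x$ still reaches all unused vertices, and a Hamilton path from $x$ completes $P$.
\end{proof}

\begin{lemma}\label{lem:link}
Let $|T|=n$ and $\lambda=\log(2n)$.
\begin{enumerate}
\item[(a)] If every vertex reaches $w$ in at most $r$ steps, there is a set $W\ni w$ with $|W|\le r+3\lambda$ such that, for every $x\notin W$, the tournament $T[W+x]$ has a Hamilton path from $x$ to $w$.
\item[(b)] If $T$ has diameter $r$ and $n>2r+8\lambda$, there is a set $W$ with $|W|\le2r+8\lambda$ such that, for all distinct $x,y\notin W$, the tournament $T[W\cup\{x,y\}]$ has a Hamilton path from $x$ to $y$.
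\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a crown of the reverse of $T$, and add a shortest path in $T$ from its top to $w$. This gives an absorbing set $Q$ with $|Q|\le r+\lambda$, inside which all vertices reach $w$. Let $q_1\cdots q_m$ be a Hamilton path of $T[Q]$ ending at $w$. We may assume that $Q\ne V(T)$. Let $S$ be a strong absorbing set of $T-Q$ with $|S|\le2\lambda$, let $q_i$ be the first vertex with an inneighbour in $S$, and put $W=S\cup\{q_i,\ldots,q_m\}$.

Every $x\notin W$ beats a vertex of $S$. From that vertex, follow a Hamilton path of $T[S]$ up to its last vertex beating $q_i$, and continue along $q_i\cdots q_m$. Each remaining vertex of $S$ is beaten by $q_i$ and beats a later $q_j$, so it can be inserted.

(b) Joining the two sets of Lemma~\ref{lem:strong} by shortest paths in both directions gives a strong set $Q$, both dominating and absorbing, with $|Q|\le2r+4\lambda$. Let $S_1$ be a strong absorbing set of $T-Q$ and $S_2$ a strong dominating set of $T-(Q\cup S_1)$, each of size at most $2\lambda$. Call a vertex of $Q$ an \emph{entry} if it has an inneighbour in $S_1$, and an \emph{exit} if it has an outneighbour in $S_2$. Both kinds exist.

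List the entries and exits in their order on a Hamilton cycle of $T[Q]$. Some exit is followed in this cyclic list by an entry. Deleting the vertices strictly between them leaves a path $Q'$ from an entry to an exit which contains all entries and exits. The deleted vertices beat all of $S_1$ and are beaten by all of $S_2$. Put $W=S_1\cup V(Q')\cup S_2$. Then $x$ has an outneighbour in $S_1$ and $y$ has an inneighbour in $S_2$. Apply the last paragraph of (a) at the beginning of $Q'$, and its reverse at the end.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K=2\Delta^{C_1}$ and $s=\max\{0,K-t(A)\}$. We prove by induction on $n$ that every tournament $T$ on $n+s$ vertices contains $A$. If $n<\Delta^{C_1}$, then $s>n$ and Lemma~\ref{lem:HT} applies. By Theorem~\ref{thm:structural}(a), we may therefore assume that $s<K_0\le\Delta^{C_1}\le n$. Write $L=L(n)$. By Proposition~\ref{prop:dense} and Lemma~\ref{lem:pendant}, we may also assume that $A$ has a bare path $a_1\cdots a_{5L}$ and that none of its vertices is a tail vertex.

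Let $A'=A_{a_{3L}}$ and $s'=\min\{K_0,\max\{0,K-t(A')\}\}$. Then
\begin{equation}\label{eq:slack}
s'-s\le t(A)-t(A').
\end{equation}
Take $V_1,w,V_2$ from Lemma~\ref{lem:pivot} with $|V_2+w|=|A'|+s'$. The reverse of Lemma~\ref{lem:link}(a), applied to $T[V_2+w]$, gives a set $W_2\ni w$ with $|W_2|\le L$. By induction or Theorem~\ref{thm:structural}(a), the subtree rooted at $a_{3L+|W_2|}$ embeds in $V_2\setminus W_2$. Join $w$ to its root by a path covering $W_2$. We have embedded $A'$ with its root at $w$, leaving a set $E\subseteq V_2$ of $s'$ unused vertices.

Let $T'=T[V_1\cup E\cup\{w\}]$, and let $E_0$ be the set of vertices which cannot reach $w$ in $T'$. Then $E_0\subseteq E$. Every vertex of $T'-E_0$ beats all of $E_0$, and reaches $w$ in at most $s'+2$ steps in $T'-E_0$. Lemma~\ref{lem:link}(a), applied to $T'-E_0$, gives a set $W_1\ni w$ with $|W_1|\le L$.

Let $j=3L-|W_1|$ and $A''=A-A_{a_{j+1}}$. The tournament $T''=T'-(E_0\cup W_1)$ has $|A''|+s-|E_0|$ vertices. By (\ref{eq:slack}), we can delete $\max\{0,|E_0|-s\}$ tail vertices of $A$ from $A''$, one leaf at a time. The resulting tree has at most $|T''|$ vertices, and its subtree at $a_1$ is the path $a_1\cdots a_j$, where $j\ge L$. Lemma~\ref{lem:pendant} embeds it in $T''$. Join the image of $a_j$ to $w$ by a path covering $W_1$. Finally, the deleted vertices form disjoint paths, which we embed along a Hamilton path of $T[E_0]$. All of $T''$ beats all of $E_0$, so this is a copy of $A$.
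\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diameter}]
Let $T$ have order $n\ge2$ and diameter $r\le n/\Delta^C$, so $n\ge\Delta^C$. With $K$ as in the preceding proof, we may assume that the tree $A$ has fewer than $K$ leaves. Then fewer than $2K$ vertices have outdegree different from $1$, so $A$ has a bare path on at least $n/(4K)$ vertices. If $C$ is large enough, this exceeds $L(n)+2r+8\log(2n)$.

Take $W$ from Lemma~\ref{lem:link}(b), and delete from $A$ the $|W|$ vertices of the bare path which follow its first $L(n)$ vertices. Since $L(n)\ge K_0$, Theorem~\ref{thm:structural}(a) embeds the lower component in $T-W$. By Lemma~\ref{lem:pendant}, the upper component spans the rest of $T-W$. A path covering $W$ joins the two components.
\end{proof}

\section{The leaf threshold}\label{sec:threshold}

Let $\kappa(\Delta)$ be the least integer such that every $\Delta$-tree with at least $\kappa(\Delta)$ leaves is unavoidable. It exists by Theorem~\ref{thm:main}. A lower bound comes from Erd\H{o}s's tournaments without small dominating sets \cite{Erdos}, which Ai, Lei, Shi, Yao and Zhang \cite{ALSYZ} used in the same way for $k$-ary trees.

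\begin{proposition}\label{prop:threshold}
We have $(1-o(1))\Delta\log\Delta\le\kappa(\Delta)\le\Delta^C$ as $\Delta\to\infty$. For each large $\Delta$, the lower bound is witnessed by trees of every sufficiently large order.
\end{proposition}

\begin{proof}
Fix $0<\varepsilon<1$, and let $j=\floor{(1-\varepsilon)\log\Delta}$ and $m=j\Delta+1$. In a random tournament on $m$ vertices, the expected number of dominating sets of size $j$ is
\[
\binom mj(1-2^{-j})^{m-j}\le\exp\bigl(j\ln m-j(\Delta-1)\Delta^{\varepsilon-1}\bigr)<1
\]
for large $\Delta$. Let $T'$ have $m$ vertices and no such set. Let $A'$ be a rooted tree with $j$ non-leaves, each having $\Delta$ children. For $n\ge m$, obtain $A$ by adding a path of $n-m$ vertices above the root of $A'$, and obtain $T$ by adding $n-m$ vertices which beat all of $T'$. In a copy of $A$ in $T$, the vertices embedded in $T'$ form a set of size $m$ closed under taking children. This set is $V(A')$, so the non-leaves of $A'$ dominate $T'$, a contradiction. Thus $A$ is avoidable, and it has $j(\Delta-1)+1$ leaves.
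\end{proof}

We have not optimized the exponent $C$. The proof requires $\Delta$ to be at most a small power of $n$, so it does not determine the linear threshold for claws studied in \cite{AiLan}. We conjecture that $\kappa(\Delta)=\Theta(\Delta\log\Delta)$. We also ask whether Theorem~\ref{thm:main} extends to all orientations: is an oriented tree of maximum degree $\Delta$ unavoidable once its numbers of sources and sinks both exceed a function of $\Delta$?

\end{document}
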